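\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\hX}{\widehat X}
\newcommand{\hG}{\widehat G}
\newcommand{\df}[1]{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Slitherings, stretched geodesics and transverse flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A three-manifold \df{slithers} around $S^1$ if its universal cover has a
fibration over the circle that the deck group respects. Thurston showed that a
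compact three-manifold of this kind can be cut along tori and Klein bottles
into pieces, each of which is Seifert fibered transversely to the slithering or
carries a canonical transverse pseudo-Anosov flow. We give a short proof,
allowing boundary and assuming no orientability. For a piece that has
hyperbolic leaves and cannot be cut further, there are three steps.

\textbf{I.} The geodesics near which the Liouville measures of the leaves blow
up, as one moves upward or downward, form two laminations $\Lambda^+$ and
$\Lambda^-$. If either is empty, the piece is Seifert fibered.

\textbf{II.} Every eigenmeasure on $\Lambda^+$ grows, and every eigenmeasure on
$\Lambda^-$ decays. This makes the laminations transverse and their measured
parts unique.

\textbf{III.} Collapsing the gaps gives the pseudo-Anosov flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Slitherings and connections}

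\begin{definition}
Let $M$ be a compact connected three-manifold, with universal cover $X$ and
fundamental group $G$. A \df{slithering} of $M$ around $S^1=\R/\Z$ is a
fibration $s:X\to S^1$, restricting to a fibration of $\partial X$, whose fibers
are permuted by $G$. A \df{reducing surface} is an embedded $\pi_1$-injective
torus or Klein bottle, possibly one-sided, on which $s$ induces a slithering.
\end{definition}

Lift $s$ to a fibration $X\to\R$, the \df{height}. Its fibers $X_t$ are simply
connected surfaces, the \df{leaves}; they cover the leaves of a foliation
$\F(s)$ of $M$. The group $G$ acts on heights, with $g(t+1)=g(t)\pm1$. Let
$G^+$ be the subgroup where the sign is positive. Periodicity gives
\begin{equation}\label{eq:heights}
|gt-gt'|\le|t-t'|+1\quad(g\in G),\qquad
\sup_t|gt-t|<\infty\quad(g\in G^+).
\end{equation}

\begin{definition}\label{def:connection}
A \df{connection} is a topological product structure $X=\Or\times\R$, with height
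as second coordinate, on which $G$ acts diagonally. Its vertical lines project
to a one-dimensional foliation of $M$ transverse to $\F(s)$: a flow if $G=G^+$,
and a line field otherwise.

A connection is \df{periodic} if all these lines close up in $M$. They then
form a Seifert fibration, with fibered solid Klein bottles allowed.

A connection is \df{pseudo-Anosov} if $\Or$ has two transverse singular
foliations $\F^\pm$, preserved by $G^+$ and interchanged by the rest of $G$,
with the following properties. Interior singularities have at least three
prongs, and each boundary line is the blow-up of a singularity with infinitely
many prongs. There are a number $\lambda>1$ and transverse measures $\mu^\pm_t$
for $\F^\pm$, of full support, without atoms and monotone in $t$, such that
\[
g_*\mu^\pm_t=\mu^\pm_{gt}\quad(g\in G^+),\qquad
\mu^\pm_{t+1}=\lambda^{\pm1}\mu^\pm_t .
\]
The \df{stable} and \df{unstable} foliations are $\F^+\times\R$ and
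$\F^-\times\R$.
\end{definition}

Thus each turn around the circle stretches one transverse direction by $\lambda$
and shrinks the other by $1/\lambda$. A boundary component of $M$ is a blown-up
closed orbit, which may have a single prong.

\begin{example}
The mapping torus of a surface homeomorphism slithers around $S^1$. If the
homeomorphism is periodic or pseudo-Anosov, so is the suspension connection.
The unit tangent bundle of a closed hyperbolic surface slithers around the
circle at infinity, and its circle fibers give a periodic connection.
\end{example}

Our goal is Theorem~\ref{thm:main}, the classification in \cite[\S5]{Thurston}:
after cutting along reducing surfaces, each piece has a periodic connection or
a pseudo-Anosov connection with uniquely determined foliations.

Thurston finds one lamination by means of a linking series for geodesic
currents. He treats eigenvalue $1$ separately, and builds the second lamination
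from the first by iterating a system of annuli, his saw blades. Calegari
\cite{Calegari} and Fenley \cite{Fenley02} gave other proofs for closed
atoroidal manifolds, valid for all $\R$-covered foliations, and Fenley
\cite{Fenley21} extended his to atoroidal pieces. They take limits of distorted
ideal quadrilaterals, and must then work to obtain embedded laminations and to
make them transverse. For closed manifolds already known to be hyperbolic,
Calegari and Loukidou \cite{CL} obtain pseudo-Anosov flows from uniform
quasimorphisms, as part of a larger theory.

We combine the quadrilaterals of Calegari and Fenley with Thurston's
eigenmeasures. The simplification comes from Definition~\ref{def:stretched},
which produces both laminations at once and makes them embedded by a
cross-ratio identity, and from Proposition~\ref{prop:growth}, which reads off
the direction of growth at a single gap. Transversality and uniqueness then
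take a few lines. We use neither geometrization nor the JSJ decomposition.

Besides textbook material, we quote the following results.
\begin{itemize}
\item \textbf{Smoothing} \cite{Smoothing,KR}. A topological foliation of a
compact three-manifold, transverse to the boundary, is isotopic to one with
smooth leaves and a continuous leafwise Riemannian metric.
\item \textbf{Uniformization} \cite{Candel}. If all leaves of a compact
Riemannian surface lamination are conformally hyperbolic, their hyperbolic
metrics vary continuously. Otherwise there is a nonzero invariant transverse
measure.
\item \textbf{Type} \cite{Kanai}. Among complete planes of bounded geometry,
being conformal to $\C$ is a quasi-isometry invariant.
\item \textbf{Extension} \cite{DE}. Homeomorphisms of $\partial\Hy^2$ have
extensions to homeomorphisms of $\Hy^2$ that depend continuously on the boundary
map and are natural under all isometries of domain and range.
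\item \textbf{Convergence groups} \cite{Tukia,Gabai,CJ}. An action on the circle
that is proper and cocompact on triples of distinct points is topologically
conjugate to one induced by a proper cocompact isometric action on $\Hy^2$.
\end{itemize}
The first two and the last underlie the earlier proofs as well.

\section{The circle at infinity}\label{sec:circle}

Spheres and disks are postponed to section~\ref{sec:flat}. For all other leaves
$X$ is contractible, $G$ is torsion-free, and each component of $\partial X$ is
a plane that meets every leaf in a line.

To deal with the boundary we double, as Fenley does in \cite{Fenley21}. Let
$\hX$ be the space obtained by reflecting $X$ repeatedly in its boundary planes,
and let $\hG$ be the group generated by $G$ and the reflections. Reflections
preserve height, so \eqref{eq:heights} holds for $\hG$ and $\hG^+$. The leaves
$\hX_t$ are planes, and the lines in which they meet the reflecting planes are
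the \df{mirrors}. If $M$ is closed, then $\hX=X$ and there are no mirrors. All
metrics will be $\hG$-invariant.

The next lemma, and the circle it provides, are Thurston's.

\begin{lemma}\label{lem:coarse}
For every $c$ there is a $K$ such that, when $|t-t'|\le c$, some
$K$-quasi-isometry $\hX_t\to\hX_{t'}$ moves each point at most $K$ in $\hX$.
\end{lemma}
\begin{proof}
Translate a given point of $\hX_t$ into a fixed compact set. By
\eqref{eq:heights}, the height $t'$ lands in a fixed bounded interval, and one
compact transversal meets all leaves with such heights. So the nearest-point
maps between the two leaves move points a bounded distance.

The pairs of points that lie on a common leaf and are at most $A$ apart in $\hX$
form a closed cocompact set. Their distance along the leaf is therefore bounded
in terms of $A$. It follows that the nearest-point maps are coarsely Lipschitz
and coarsely inverse.
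\end{proof}

In particular, all leaves have the same conformal type. \emph{Until
section~\ref{sec:flat} we assume they are hyperbolic}, and give them their
hyperbolic metrics. The mirrors are then geodesics.

The lemma identifies the ideal boundaries of all leaves with one circle $S$, on
which $\hG$ acts. The identification is continuous in $t$. Indeed, choose
isometries $\hX_t\cong\Hy^2$ continuously. As $t\to t_0$, the quasi-isometries
of the lemma stay a bounded distance from the identity on larger and larger
balls, so their boundary maps tend to the identity.

Let $\Theta$ be the space of ordered triples of distinct points of $S$. The
\df{foot} of $(p,q,r)$ at height $t$ is the projection of $r$ to the geodesic
$pq$ in $\hX_t$. The foot map $\Theta\times\R\to\hX$ is proper, onto and
equivariant, so \emph{$\hG$ acts properly and cocompactly on $\Theta\times\R$}.
By Lemma~\ref{lem:coarse}, a bounded change of height moves feet a bounded
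distance.

The circle determines the slithering. The proof is leafwise natural extension,
a device used for other laminations in \cite{LM,FPV}.

\begin{lemma}\label{lem:rigid}
Let $M'=X'/G$ be another compact manifold that slithers, with the same action of
$G$ on heights and with boundary planes in equivariant bijection with those of
$X$. Then there is an equivariant height-preserving homeomorphism $X\to X'$.
\end{lemma}
\begin{proof}
The group $\hG$ is the same for both manifolds. Matching two of its orbits gives
a quasi-isometry $\hX\to\hX'$ that is equivariant up to bounded error. By
\eqref{eq:heights} it changes heights by a bounded amount. As in
Lemma~\ref{lem:coarse}, it induces a quasi-isometry $\hX_0\to\hX'_0$. Hence the
leaves of $\hX'$ are hyperbolic, and we get an equivariant homeomorphism
$S\to S'$. Extend it over each leaf by the Douady--Earle extension. The result is
an equivariant homeomorphism. It respects fixed sets of reflections, so it
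takes $X$ to $X'$.
\end{proof}

\begin{lemma}\label{lem:fuchsian}
If the image of $\hG$ in $\operatorname{Homeo}(S)$ acts properly and cocompactly
on $\Theta$, then $M$ has a connection. Elements that act trivially on $S$
preserve each of its vertical lines.
\end{lemma}
\begin{proof}
The convergence group theorem gives an isometric action on $\Hy^2$ and an
equivariant homeomorphism $S\to\partial\Hy^2$. Extending over each leaf gives an
equivariant homeomorphism $\hX\to\Hy^2\times\R$, in which the reflecting planes
are vertical.
\end{proof}

\section{Reducing surfaces}

A \df{geodesic} now means an unordered pair of distinct points of $S$. It is
realized in every leaf, and so sweeps out a plane in $\hX$, its \df{wall}. A
\df{lamination} is a closed $\hG^+$-invariant set of geodesics, no two of which
cross. Its \df{gaps} are its complementary regions in a leaf. The closure of a
gap is the convex hull of a set of ideal points that does not depend on the
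height.

Call a geodesic \df{toral} if its orbit is locally finite. Mirrors are toral.
The stabilizer of a toral geodesic acts cocompactly on the wall. A subgroup of
finite index acts freely, with quotient a closed orientable surface that has a
nonsingular foliation, so this subgroup is $\Z^2$.

\begin{lemma}\label{lem:asymptotic}
If two closed $\hG^+$-invariant sets of geodesics have members with a common
endpoint, they have a common member. Distinct toral geodesics have no common
endpoint.
\end{lemma}
\begin{proof}
Take points of $\hX_0$ tending to the common endpoint along one of the
geodesics, and translate them into a compact set. Along a subsequence the
translates of both geodesics converge to the same limit. If both orbits are
locally finite, the translates are eventually equal.
\end{proof}

Say that $M$ is \df{fully split} if the mirrors are the only toral geodesics
that cross neither a mirror nor one of their own $\hG$-translates.

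\begin{proposition}\label{prop:split}
Finitely many disjoint reducing surfaces cut $M$ into fully split pieces.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a locally finite $\hG$-invariant lamination containing the
mirrors. For each geodesic $pq$ of $\Gamma$, choose a gap it bounds and a third
ideal point $r$ of that gap. If two triples $(p,q,r)$ obtained this way are close
in $\Theta$, their triangles overlap, so they come from the same gap. The arcs
of $S$ that they cut off between $p$ and $q$ also overlap, so they come from the
same side. Since the action on $\Theta$ is cocompact, the number of orbits in
$\Gamma$ has a bound independent of $\Gamma$.

Choose $\Gamma$ maximal. Its walls, other than the reflecting planes, project to
disjoint reducing surfaces. Each piece slithers, and its leaves are hyperbolic
with geodesic boundary. Geodesics at different heights correspond when they are
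a bounded distance apart, so the correspondence is the same in the piece as in
$M$. Maximality now says that each piece is fully split.
\end{proof}

Toral geodesics arise from large gaps.

\begin{lemma}\label{lem:hull}
Let $V$ be the set of ideal points of a gap of a lamination. The stabilizer of
$V$ acts cocompactly on $\Theta(V)\times\R$, where $\Theta(V)=\Theta\cap V^3$.
If $V$ is infinite, its set $V'$ of accumulation points has at least two
elements, and every geodesic in the frontier of the hull of $V'$ is toral.
\end{lemma}
\begin{proof}
Nearby ideal triangles overlap, so each point of $\Theta$ has a neighborhood
meeting $\Theta(V)$ for at most one gap. Thus these closed sets form a disjoint
locally finite family, which proves the first assertion.

Let $(p,q,r)\in\Theta(V)$ with $p\in V'$. At any height, some $w\in V$ projects
to $pq$ more than one unit nearer to $p$ than $r$ does. The same $w$ works for
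nearby triples and heights. By cocompactness, $w$ can always be found within a
fixed distance $D$. Repeating, we see that the projections of $V$ are $D$-dense
in the ray from the foot of $(p,q,r)$ to $p$.

Let $r$ tend to $p$ in $V$ at height $0$, and translate by the stabilizer of $V$
so that triples and heights converge. The projections of $V$ are $D$-dense in
the whole limit geodesic, so both its endpoints lie in $V'$.

Finally, each point of a geodesic with both ends in $V'$ lies within $D$ of the
foot of a triple in $\Theta(V)$. So a compact set of $\hX_0$ meets the frontiers
of only finitely many translates of the hull of $V'$. Each of these convex sets
has only finitely many frontier geodesics meeting the compact set.
\end{proof}

\section{Stretched geodesics}

For $a,b,c,d$ in cyclic order, the \df{box} $B=[a,b]\times[c,d]$ is the set of
geodesics joining the two arcs. Its \df{dual} is $B^\perp=[b,c]\times[d,a]$. Let
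$L_t$ be the Liouville measure on geodesics for the metric at height $t$. The
number $L_t(B)$ is the logarithm of a cross-ratio, and equals the distance
between the projections of $a$ and $b$ to $cd$. It satisfies
\begin{equation}\label{eq:dual}
e^{-L_t(B)}+e^{-L_t(B^\perp)}=1 .
\end{equation}
By Lemma~\ref{lem:coarse}, there is a $K$ depending only on a bound for $|t-t'|$
such that
\begin{equation}\label{eq:change}
L_{t'}(B)\le K L_t(B)+K .
\end{equation}

Bonahon \cite{Bonahon} showed that the rescaled Liouville measures of a
degenerating closed surface accumulate on measured laminations. We do not
rescale, and only record where the measures blow up. Fix a nonprincipal
ultrafilter $\omega$ on the positive integers.

\begin{definition}\label{def:stretched}
A geodesic belongs to $\Lambda^\pm$ if $\lim_\omega L_{\pm n}(B)=\infty$ for
every box $B$ that contains it in its interior.
\end{definition}

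Reversing the height interchanges $\Lambda^+$ and $\Lambda^-$, so we usually
argue for $\Lambda^+$ alone. Parts (b) and (c) below correspond to results of
Fenley \cite[\S3]{Fenley21}.

\begin{lemma}\label{lem:stretched}
\textup{(a)} $\Lambda^+$ is a lamination.
\textup{(b)} No member of $\Lambda^+$ crosses a toral geodesic.
\textup{(c)} No mirror belongs to $\Lambda^+$.
\end{lemma}
\begin{proof}
(a) The set is closed by definition. It is invariant by \eqref{eq:heights} and
\eqref{eq:change}, since $L_n(gB)=L_{g^{-1}n}(B)$. Two crossing geodesics are
interior to a pair of dual boxes, and by \eqref{eq:dual} these cannot both have
large mass.

(b) Let $\gamma$ be toral, and let $I,J$ be the open arcs it cuts from $S$. Let
$A\cong\Z^2$ be a subgroup of $\hG^+$ that fixes the ends of $\gamma$ and
preserves $I$. Projection identifies $I\times\R$ with the wall, so $A$ acts
cocompactly on $I\times\R$. It has no common fixed point in $I$, since distance
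from the projection of such a point would be an unbounded invariant function on
the wall. Two commuting increasing homeomorphisms of a line that both have
fixed points have a common one. So some $h\in A$ has no fixed point in $I$.

For each $k\ge1$, the function $(a,t)\mapsto L_t([a,h^ka]\times\bar J)$ on
$I\times\R$ is continuous and $A$-invariant, hence bounded. Every geodesic
crossing $\gamma$ is interior to one of these boxes.

(c) If $\gamma$ is a mirror, its reflection $\rho$ commutes with $A$. The positive
function $L_t([a,ha]\times\rho[a,ha])$ is then $A$-invariant, hence bounded away
from zero. By \eqref{eq:dual} the dual box, a neighborhood of $\gamma$, has
bounded mass.
\end{proof}

\begin{proposition}\label{prop:seifert}
If $\Lambda^+$ or $\Lambda^-$ is empty, then $M$ has a periodic connection.
\end{proposition}
\begin{proof}
Suppose $\Lambda^+$ is empty. Boxes are compact, so $\lim_\omega L_n(B)$ is
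finite for every box. Hence no cross-ratio degenerates along $\omega$, and the
feet of any two triples stay a bounded distance apart along $\omega$.

Let $x_n$ be the foot at height $n$ of a fixed triple $\theta$. For $g\in\hG^+$,
the point $gx_n$ is the foot of $g\theta$ at height $gn$, and $gn-n$ is bounded.
So for infinitely many $n$, all elements $g$ of a finite generating set move
$x_n$ a bounded distance. Choose $h_n\in\hG^+$ with $h_n^{-1}x_n$ in a fixed
compact set. The conjugates $h_n^{-1}gh_n$ then range over a finite set. Thus
there are $m$ and $n$, with $n-m$ as large as we like, for which
$z=h_nh_m^{-1}$ commutes with every generator.

This $z$ raises some height by more than $1$, so it raises all heights. It
centralizes a cocompact group, so it moves points of $\hX$ a bounded distance,
and therefore acts trivially on $S$. The kernel of the action on $S$ consequently
acts cocompactly on $\R$, and the image acts properly and cocompactly on
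$\Theta$. Apply Lemma~\ref{lem:fuchsian}. The vertical lines are $z$-invariant,
so they close up in $M$.
\end{proof}

\emph{Through section~\ref{sec:flows}, assume that $M$ is fully split and that
both $\Lambda^\pm$ are nonempty.} By Lemma~\ref{lem:stretched}, no member of
$\Lambda^\pm$ is toral. By Lemma~\ref{lem:asymptotic}, none shares an endpoint
with a mirror. When we speak of the gaps of a sublamination of $\Lambda^\pm$, we
first add the mirrors to it. A \df{crown} is a gap bounded by one mirror and a
bi-infinite chain of geodesics, consecutive ones sharing an endpoint.

\begin{lemma}\label{lem:gaps}
Each gap of a nonempty lamination $\Lambda\subset\Lambda^+$ is a finite ideal
polygon or a crown. All its sides, except the mirror of a crown, are in
$\Lambda$. Some $g\in\hG^+$ fixes all its vertices and raises all heights.
\end{lemma}
\begin{proof}
Suppose the gap has infinitely many ideal points, and use the notation of
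Lemma~\ref{lem:hull}. Let $\gamma$ be a frontier geodesic of the hull of $V'$. It
is toral, and it spans an open arc of $S$ containing no point of $V'$. A geodesic
crossing $\gamma$ has one end in this arc, so it crosses a side of the gap or
shares an endpoint with one.

A translate of $\gamma$ crosses no mirror, and it crosses no member of $\Lambda$
by Lemma~\ref{lem:stretched}(b). If it shares an endpoint with a side, then by
Lemma~\ref{lem:asymptotic} it is a mirror or a member of $\Lambda$. In no case
can it cross $\gamma$. Since $M$ is fully split, $\gamma$ is a mirror.

If $V'$ had three points, its hull would thus be a whole chamber of the mirrors,
and $\Lambda$ would be empty. So $V'$ consists of the two ends of a mirror, and
the gap is a crown. A side sharing an endpoint with another side cannot be a
mirror.

The stabilizer of a finite polygon is infinite by Lemma~\ref{lem:hull}, and a
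subgroup of finite index fixes the vertices. The stabilizer of a crown contains
a $\Z^2$ that shifts the chain of vertices, with nontrivial kernel. Either way,
an element of infinite order in $\hG^+$ fixes all vertices. It fixes no height,
because the action on $\Theta\times\R$ is proper. Take it or its inverse.
\end{proof}

\section{Eigenmeasures}

An \df{eigenmeasure} with \df{eigenvalue} $\lambda>0$ is a family of nonzero
Radon measures $\mu_t$ on the space of geodesics, monotone in $t$, such that
\[
g_*\mu_t=\mu_{gt}\quad(g\in\hG^+),\qquad\mu_{t+1}=\lambda\mu_t .
\]
This is a form of Thurston's notion, and the existence argument below is
essentially his. The measures $\mu_t$ are comparable over bounded ranges of $t$,
so they have a common support. By cocompactness there is a $C$ such that
\begin{equation}\label{eq:bound}
\mu_t\{\text{geodesics meeting a given unit ball of }\hX_t\}\le C
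\quad\text{for all }t .
\end{equation}

\begin{lemma}\label{lem:exist}
Every nonempty lamination $\Lambda$ carries an eigenmeasure.
\end{lemma}
\begin{proof}
Modulo $\hG^+$, the unit vectors tangent to $\Lambda$ in all the leaves form a
compact space. The geodesic flow on it has an invariant measure. Lifting this
and dividing by arc length gives a nonzero $\hG^+$-invariant Radon measure on
$\Lambda\times\R$.

The action on $\Lambda\times\R$ is cocompact, so the cone of such measures has a
compact convex base in the weak topology. The shift $t\mapsto t+1$ commutes with
$\hG^+$ and acts on the cone. By the Schauder--Tychonoff theorem it fixes a ray.
So there is an invariant $\nu$ that the shift multiplies by a constant
$\lambda$. Put $\mu_t(E)=\nu(E\times[t,t+1))$. This family is equivariant, and it
is monotone because for $t<t'$
\[
\mu_{t'}(E)-\mu_t(E)=(\lambda-1)\,\nu(E\times[t,t')). \qedhere
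\]
\end{proof}

\begin{lemma}\label{lem:diffuse}
An eigenmeasure carried by $\Lambda^+$ gives zero mass to the set of geodesics
ending at any one point. In particular it has no atoms. Its support has a gap.
\end{lemma}
\begin{proof}
An atom would violate \eqref{eq:bound} if $\lambda\ne1$. If $\lambda=1$, then
$\mu_t$ is constant and invariant, so an atom would have a locally finite orbit.
But no member of $\Lambda^+$ is toral.

Suppose a compact set $E$ of geodesics ending at $p$ has positive mass. Move
toward $p$ in $\hX_0$ along one of them, and translate back to a compact set.
Along a subsequence the translates of $E$ shrink to one geodesic. The
translated heights are bounded, so their $\mu_0$-masses are bounded below. This
gives an atom.

Suppose there is no gap, so that the support foliates every leaf. By
cocompactness, the geodesics meeting any unit ball of $\hX_t$ have
$\mu_t$-mass at least some $c>0$. The geodesics of the support crossing a short
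transversal in $\hX_0$ form a compact set $E$. They sweep out a strip that meets
$S$ in an arc, in which each has one endpoint. For any $k$, place $k$ unit balls
in the strip, so near to $k$ different points of this arc that no geodesic of
$E$ meets two of them. Then $\mu_0(E)\ge kc$ for all $k$, which is absurd.
\end{proof}

Here is the main step. Like the argument of Casson and Bleiler
\cite{CB} for surfaces, it examines the return map of a gap.

\begin{proposition}\label{prop:growth}
An eigenmeasure is carried by $\Lambda^+$ if and only if $\lambda>1$. All such
eigenmeasures have the same support $\Lambda^+_0$.
\end{proposition}
\begin{proof}
Suppose $\mu$ is carried by $\Lambda^+$ and $\lambda\le1$, so that $\mu_t$ is
nonincreasing in $t$. Let $\Lambda$ be its support. By
Lemmas~\ref{lem:gaps} and~\ref{lem:diffuse}, some gap has consecutive sides
$\ell,\ell'\in\Lambda$, and some $g$ fixes its vertices and raises heights.

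Since $\ell$ is not an atom, it is a limit of members of $\Lambda$ from outside
the gap. Almost all of these bound no gap and share no endpoint with $\ell$.
Choose such an $\alpha$, so close to $\ell$ that $\alpha$ and $g^{-1}\alpha$
cross a common short transversal to $\ell$. Let $m_t(\alpha)$ be the
$\mu_t$-mass of the geodesics separating $\ell$ from $\alpha$. Then
\[
m_0(g^{-1}\alpha)=m_{g0}(\alpha)\le m_0(\alpha).
\]
There is positive mass immediately beyond $\alpha$, because $\alpha$ bounds no
gap. Hence $g^{-1}\alpha$ lies weakly between $\ell$ and $\alpha$. Choose
$\alpha'$ beyond $\ell'$ in the same way.

The geodesics that weakly separate $\alpha$ from $\alpha'$ form a box $B$ with
$\ell$ in its interior, and we have just shown that $g^{-1}B\subset B$. So
\[
L_{g^k0}(B)=L_0(g^{-k}B)\le L_0(B)\qquad(k\ge0).
\]
The heights $g^k0$ tend to $+\infty$ with bounded steps. By \eqref{eq:change},
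$L_t(B)$ is bounded for $t\ge0$. This contradicts $\ell\in\Lambda^+$.

Conversely, let $\lambda>1$. Every geodesic in a box $B=[a,b]\times[c,d]$ crosses
the common perpendicular of $bc$ and $da$. Its length $w$ at height $n$
satisfies $L_n(B)=2\log\cosh(w/2)$, so $w\le L_n(B)+2$. By \eqref{eq:bound},
\[
\lambda^n\mu_0(B)=\mu_n(B)\le C\,(L_n(B)+3).
\]
Thus the support lies in $\Lambda^+$.

Two such supports therefore do not cross. A member of one that is not in the
other joins two ideal points of a gap of the other. There are only countably
many such geodesics, and they have zero mass. So each support contains the
other.
\end{proof}

Symmetrically, the eigenmeasures carried by $\Lambda^-$ are those with
$\lambda<1$, and they have a common support $\Lambda^-_0$. This description of
$\Lambda^\pm_0$ does not involve $\omega$. It also shows that elements reversing
height interchange the two supports.

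\begin{corollary}\label{cor:transverse}
No member of $\Lambda^+_0$ shares an endpoint with a member of $\Lambda^-_0$.
Each member of one crosses a member of the other. The eigenmeasures that
Lemma~\ref{lem:exist} provides on them have reciprocal eigenvalues.
\end{corollary}
\begin{proof}
If $\Lambda^+\cap\Lambda^-$ were nonempty, it would carry an eigenmeasure with
both $\lambda>1$ and $\lambda<1$. So Lemma~\ref{lem:asymptotic} gives the first
assertion. A geodesic that neither crosses $\Lambda^-_0$ nor belongs to it ends
at ideal points of a gap. These are endpoints of mirrors or of members of
$\Lambda^-_0$, so the geodesic is not in $\Lambda^+_0$.

The last assertion is Thurston's linking argument. Let $\nu^\pm$ be the measures
from the proof of Lemma~\ref{lem:exist}, with eigenvalues $\lambda_\pm$. Consider
the set of $(\ell,t,\ell',t')$ such that $\ell\in\Lambda^+_0$ crosses
$\ell'\in\Lambda^-_0$ and $t\le t'<t+1$. The crossing point at height $t$ shows
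that $\hG^+$ acts freely and properly on this set, with a fundamental domain of
finite positive $\nu^+\times\nu^-$-mass. The shift carries it to another
fundamental domain and multiplies its mass by $\lambda_+\lambda_-$. So this
product is $1$.
\end{proof}

\section{Canonical transverse flows}\label{sec:flows}

We return from $\hX$ to $X$, and collapse the gaps as Casson and Bleiler do for
a surface \cite[Chapter 6]{CB}. Let $\mu^\pm$ be the eigenmeasures of
Corollary~\ref{cor:transverse}.

A \df{block} of $\Lambda^\pm_0$ is the closure of a gap, or a member of
$\Lambda^\pm_0$ that bounds no gap. There are no isolated geodesics, so the
blocks of each lamination partition $X_t$. A \df{cell} is a nonempty
intersection of two blocks, one from each lamination. Two such blocks have no
common ideal point unless they are the two crowns on one mirror. Whether they
meet is therefore decided by linking on $S$, and the set of cells does not
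depend on $t$.

There are two kinds of cell. An \df{inner} cell is a compact convex polygon with
$2k\ge4$ sides, lying alternately in the two laminations. Here a block that is a
single geodesic counts as two sides, so the polygon may be a segment or a point.
An \df{outer} cell lies between a mirror and a bi-infinite zigzag of such sides.

Push each side of a cell slightly outward, to a geodesic of its lamination that
bounds no gap. The enlarged region is a union of cells. At each corner there is
a rectangle that the two laminations cross in parallel bands. The
$\mu^\pm_0$-masses separating a point from the two old sides are continuous
functions on it. They distinguish cells, and they map it onto a Euclidean
rectangle. Thus the cells near an inner cell form $2k$ rectangles around a
point, and those near an outer cell form a bi-infinite fan of rectangles around
a \df{cone point}. The laminations become transverse singular foliations
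$\F^\pm$, with transverse measures $\mu^\pm_t$. The inner cells form a plane, by
Moore's theorem on decompositions of the plane.

\begin{proposition}\label{prop:flow}
$M$ has a pseudo-Anosov connection.
\end{proposition}
\begin{proof}
We first blow up the cone points. A prong at a cone point consists of the
geodesics just beyond one side of the zigzag. Its stabilizer in $G$ is
torsion-free and, by Lemma~\ref{lem:gaps}, acts properly and cocompactly on
heights, so it is infinite cyclic. The masses $m_t(\alpha)$ decay exponentially
in one direction of height, so one generator contracts the prong toward the cone
point. Its germ is therefore $x\mapsto x/2$ in a suitable topological coordinate.

Choose such a coordinate on one prong in each orbit, and transport it by $G$.
The resulting coordinates are well defined up to scale, and in them $G$ acts
linearly near the corners of the rectangles. Replace each of these corners by
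its interval of directions. We obtain a simply connected surface $\Or$, with one
boundary line for each mirror of $X$, on which $G$ acts.

The collapse maps the union of the inner cells at all heights equivariantly onto
the interior of $\Or\times\R$. By the description with rectangles, a subset of
this interior is relatively compact in $\Or\times\R$ exactly when its preimage is
relatively compact in $X$. So the diagonal action on $\Or\times\R$ is proper and
cocompact. It is free because $G$ is torsion-free. Lemma~\ref{lem:rigid} now
identifies $\Or\times\R$ with $X$, equivariantly and preserving height.
\end{proof}

For closed manifolds, Fenley \cite{Fenley13} proves a broader rigidity theorem
than the next one, covering transverse flows that need not be connections.

\begin{proposition}\label{prop:unique}
The foliations of any pseudo-Anosov connection on $M$ straighten to
$\Lambda^\pm_0$. Any two such connections, with their foliations, are conjugate
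on the interior of $X$ by an equivariant height-preserving homeomorphism.
\end{proposition}
\begin{proof}
Take any pseudo-Anosov connection, and view its foliations $\F^\pm$ in $X_t$. By
cocompactness, the leaves of $\F^-$ separating two points at distance $d$ have
$\mu^-_t$-mass at most $C(1+d)$. Again by cocompactness, an arc of a regular leaf
of $\F^+$ with $\mu^-_t$-mass one has bounded diameter. A regular leaf of $\F^-$
separates $X_t$ and meets a leaf of $\F^+$ at most once, since there are no
interior one-prong singularities. Together these facts make the regular leaves of
$\F^+$ uniform quasigeodesics. The same holds for $\F^-$.

The connection moves points a bounded distance between two given heights, so the
corresponding geodesics do not depend on $t$. Push $\mu^\pm_t$ forward to these
geodesics, and extend by reflections. We get eigenmeasures with eigenvalues
$\lambda^{\pm1}$. By Proposition~\ref{prop:growth}, their supports are
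$\Lambda^\pm_0$.

Since these eigenmeasures have no atoms, distinct regular leaves give distinct
geodesics. Straightening preserves separation. By
Corollary~\ref{cor:transverse}, two regular leaves from different foliations
meet exactly when their geodesics cross. Now each interior point of the given
orbit surface has a neighborhood basis of polygons bounded by regular leaves.
The straightened polygons shrink to one inner cell, and every inner cell arises
in this way from one point. This is an equivariant foliation-preserving
homeomorphism onto the plane of inner cells. Take its product with the identity
of $\R$.
\end{proof}

\section{Round and flat leaves}\label{sec:flat}

The remaining cases are only sketched in \cite{Thurston}. They are independent
of the lamination theory above, and we supply the details.

\begin{lemma}\label{lem:easy}
If the leaves are spheres or disks, or if $M$ has boundary and the leaves of
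$\hX$ are conformal to $\C$, then $M$ has a periodic connection.
\end{lemma}
\begin{proof}
With spheres or disks, $G$ acts properly on heights. So $M$ is a bundle over the
circle with fiber a sphere, projective plane or disk, or a union of two twisted
interval bundles over the projective plane. The gluing can be isotoped to an
isometry of finite order, and in the last case to one commuting with the
antipodal map.

In the other case the mirrors are disjoint lines of Euclidean reflection, hence
parallel. A leaf $X_t$ cannot be a half-plane, for then $\partial M\to M$ would
be a homotopy equivalence, which kills the mod $2$ fundamental class. So $X_t$ is
a strip, with a canonical flat metric of width one. The coordinate across the
strip is the unique bounded harmonic function with boundary values $0$ and $1$,
so this metric is continuous in $t$. Thus $M$ is an interval bundle over the
torus or Klein bottle $T$ swept out by the midlines, and it suffices to find a
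periodic connection on $T$.

Give $T$ a Euclidean structure. Translation number is additive on the
translations in $G^+$, so height on $\widetilde T$ is within a bounded distance of
an affine function $r$. Choose an affine function $u$, independent of $r$, whose
level lines are permuted by $G$ and close up in $T$. On a Klein bottle, $r$
belongs to one of the two invariant directions, and we use the other. As in
Lemma~\ref{lem:coarse}, $u$ restricts to a uniform quasi-isometry from each leaf
of $\widetilde T$ to $\R$. Following Thurston, replace $u$ by its average over
long intervals of the leaves. It stays equivariant and becomes strictly monotone
on each leaf. Its level sets give the connection.
\end{proof}

\begin{proposition}\label{prop:flat}
Suppose $M$ is closed and its leaves are conformal to $\C$. Then $M$ has a
reducing surface, a periodic connection, or a pseudo-Anosov connection with
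uniquely determined foliations.
\end{proposition}
\begin{proof}
\emph{Suppose first that $\F(s)$ has a compact leaf.} Its heights form a discrete
orbit, and it cuts $M$ into one or two slabs. From a slab, drill out a tube around
an embedded arc that crosses its heights monotonically. What remains has leaves
with infinitely many boundary lines in the universal cover, so their doubles are
hyperbolic. Section~\ref{sec:circle} applies with heights in a compact interval.
The group then acts properly and cocompactly on $\Theta$ itself, and
Lemma~\ref{lem:fuchsian} gives a connection. Extend it over the tube by coning.
Doing this in each slab gives a connection on $M$.

Let $\pi$ be the kernel of the action on the discrete orbit. Then $F=\Or/\pi$ is
a torus or Klein bottle. The group $G/\pi$ acts on it, generated by one
homeomorphism or by two free involutions. Over a disk of its base, a slab is
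foliated as a product. Rerouting the connection there changes the gluing by an
arbitrary homeomorphism supported in the disk. Such homeomorphisms generate all
those isotopic to the identity. So we may assume that $G/\pi$ acts by affine maps
with rational coefficients.

If the linear parts form a finite group, the connection is periodic. Otherwise
$F$ is a torus, and the monodromy is parabolic up to sign or is hyperbolic. A
parabolic monodromy gives a finite invariant family of parallel closed curves,
which sweep out reducing surfaces.

For hyperbolic monodromy, let $dx^\pm$ be the eigenforms. Since $G$ is solvable,
there is a measure on heights invariant under $G$ and the unit shift. Let $j(t)$
be the signed measure of $[0,t)$. The homomorphism $g\mapsto j(g0)$ on $G^+$
vanishes on $\pi$. So for a suitable $\kappa>0$, the measures
$e^{\pm\kappa j(t)}|dx^\pm|$ satisfy Definition~\ref{def:connection}. Any
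pseudo-Anosov connection induces measured foliations on $F$ that are nonsingular,
by Euler characteristic, and invariant under the monodromy. They are therefore
isotopic to the eigenfoliations.

\emph{Now suppose there is no compact leaf.} Candel's invariant transverse
measure then has no atoms. It integrates to a proper monotone map $j:\R\to\R$
that intertwines the action on heights with an isometric action having dense
orbits. The kernel of this action fixes a height and acts freely, but not
cocompactly, on that leaf. So it is cyclic, and $G$ is virtually nilpotent.

By the Bieberbach--Auslander theory \cite{Dekimpe}, $G$ acts freely and
cocompactly by isometries on $N=\R^3$ or the Heisenberg group, with a subgroup of
finite index $k$ acting by left translations. The isometric action on $\R$ is
realized by an equivariant affine function $r:N\to\R$, whose level sets are flat
planes. Put
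\[
X'=\{(y,t)\in N\times\R: r(y)=j(t)\}.
\]
Since leaves are contractible, there is a continuous equivariant
height-preserving map $f:X'\to X$. As in Lemma~\ref{lem:rigid}, it is a uniform
quasi-isometry on leaves.

The linear forms on $N$ that $G$ multiplies by the same signs as $dr$ form a
rational subspace. It contains $dr$, which is not proportional to a rational
form. By Dirichlet's theorem it contains nonzero integral forms $du$ arbitrarily
close to multiples of $dr$. The group $G$ acts discretely on the values of $u$,
with orbits in which suitable consecutive values are at least $1/2k$ apart. The
level sets of $u$ over such an orbit cut each leaf of $X'$ in parallel lines, as
widely spaced as we please. Their images under $f$ are then disjoint proper
curves, in the same order.

These curves need not be embedded, so we draw an embedded line between
consecutive ones $c,c'$. Let $h$ be the unique bounded continuous function on
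$X_t\cong\C$ that is $0$ on $c$, is $1$ on $c'$, and is harmonic elsewhere. By the
maximum principle, every component of $\{h<1/2\}$ meets $c$, and every component
of $\{h>1/2\}$ meets $c'$. So both sets are connected and unbounded. By the Jordan
curve theorem, $\{h=1/2\}$ contains no critical point and is a single properly
embedded line. Beurling's boundary estimate makes the functions $h$ locally
equicontinuous, so by uniqueness they depend continuously on $t$. The lines
sweep out an invariant, locally finite family of disjoint planes, which project
to reducing surfaces.
\end{proof}

We can now collect the cases.

\begin{theorem}[Thurston]\label{thm:main}
Let $s$ be a slithering of a compact three-manifold $M$ around $S^1$. There is a
finite, possibly empty, family of disjoint reducing tori and Klein bottles such
that each complementary piece has one of the following:
\begin{enumerate}
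\item[(a)] a Seifert fibration transverse to $\F(s)$, or
\item[(b)] a pseudo-Anosov connection, that is, a transverse pseudo-Anosov flow
(a line field, if $\F(s)$ is not transversely orientable) whose lifted orbits
meet every leaf. Its stable and unstable foliations are uniquely determined by
$s$, up to conjugacy.
\end{enumerate}
\end{theorem}
\begin{proof}
If $M$ is closed with leaves conformal to $\C$, apply
Proposition~\ref{prop:flat}. Either we are done, or we can cut and assume that
$M$ has boundary. Lemma~\ref{lem:easy} covers all other cases in which the leaves
are not hyperbolic. If they are hyperbolic, cut by Proposition~\ref{prop:split}.
A piece for which $\Lambda^+$ or $\Lambda^-$ is empty satisfies (a), by
Proposition~\ref{prop:seifert}. Every other piece satisfies (b), by
Propositions~\ref{prop:flow} and~\ref{prop:unique}.
\end{proof}

\section{Questions}

Calegari and Fenley treat $\R$-covered foliations that are not uniform, and for
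these our proof does not apply. It uses the periodicity of the action on heights
to make $\Lambda^\pm$ invariant and to define eigenmeasures. Is there a
substitute for the unit shift that would let Proposition~\ref{prop:growth} work
in that generality?

We showed that the supports of the eigenmeasures are unique. For which
slitherings are the eigenmeasures themselves unique up to scale, after allowing
for the choice of their values at the jumps in $t$?

\end{document}
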